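\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[From quantum toroidal $\gl_1$ to the affine Yangian]
 {From the quantum toroidal algebra of $\gl_1$ to the affine Yangian: a direct proof}
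\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Tsymbaliuk constructed an explicit homomorphism from the quantum toroidal algebra of $\gl_1$
 to the completed affine Yangian of $\gl_1$, modelled on that of Gautam and Toledano Laredo.
 The earlier proofs that it respects the Serre relations pass through faithful representations
 or shuffle realizations. We prove the theorem directly from the defining relations.
 The Serre relations reduce to one statement about power series in three variables,
 which we derive from the addition formula for the hyperbolic tangent.
\end{abstract}

\maketitle


\section*{Introduction}

 This note gives a short proof of the main theorem of~\cite{T}, namely~\cite[Theorem 6.2]{T}.
 That theorem provides an explicit homomorphism $\Upsilon$ from the formal quantum toroidal
 algebra of $\gl_1$ to the completed affine Yangian of $\gl_1$. It is the counterpart of the
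 homomorphism $U_q(L\g)\to\widehat{Y_h(\g)}$ of Gautam and Toledano Laredo~\cite{GTL}.

 The difficulty lies in the cubic \emph{Serre relations}, to which the method of~\cite{GTL}
 does not apply. We know of two earlier ways around it:

\noindent
 - In~\cite{T}, the formulas for $\Upsilon$ are tested on tensor products of Fock modules.
 One has to construct these modules and their intertwiners, and to prove that their sum is faithful.
 The last step rests on a presentation of a Lie algebra of difference operators by generators and relations.

\noindent
 - Bershtein and Tsymbaliuk~\cite{BT}, working in greater generality, also give a second proof.
 They check the other relations as in~\cite{GTL}, and deduce the Serre relations from the shuffle
 realization of the positive halves, which goes back to Negu\c{t}~\cite{N}.
 They note in their introduction that they know no direct verification.

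 We supply such a verification. The idea is that each Serre relation is a combination of
 quadratic relations divided by a symmetric function. For the Yangian this function is
 a quadratic form $W$, and the Serre relation allows us to cancel $W$ from \emph{any} cubic
 consequence of the quadratic relations (Lemma~\ref{cancel}). On the toroidal side, the Serre
 relation multiplied by \emph{the same} $W$ is a consequence of the quadratic relations
 (Lemma~\ref{trig}). As $\Upsilon$ matches the quadratic relations, it respects the Serre relations.

 The proof is self-contained. It uses no representations, shuffle algebras, classical limits or
 triangular decompositions, and it does not assume that the Yangian is torsion free.
 The flatness and faithfulness results of~\cite{T}, and the injectivity of $\Upsilon$ deduced
 from them, are separate statements which we neither use nor reprove.

 Here is the plan of the note:

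$\bullet$
 In Section 1, we define the two algebras and encode the Yangian relations by power series.

$\bullet$
 In Section 2, we state the theorem and prove a product formula and a residue formula.
 This part follows the ideas of~\cite{GTL,GTL2}.

$\bullet$
 In Section 3, we compare the two Serre relations. This is the new part of the argument.

$\bullet$
 In Section 4, we check the defining relations one by one.


\section{Basic definitions}

 Let $h_2,h_3$ be formal variables. We set $h_1:=-h_2-h_3$, $q_i:=e^{h_i}$, $K:=\CC[[h_2,h_3]]$, and
  $$\sigma_2:=h_1h_2+h_1h_3+h_2h_3,\quad \sigma_3:=h_1h_2h_3,\quad
    P_\pm(u):=\prod_{i=1}^3(u\mp h_i)=u^3+\sigma_2u\mp\sigma_3,$$
  $$\beta_m:=\prod_{i=1}^3(1-q_i^m)=\sum_{i=1}^3(q_i^{-m}-q_i^m).$$

\subsection{Quantum toroidal algebra of $\gl_1$}
$\ $

 Let $U$ be the $(h_2,h_3)$-adically complete $K$-algebra with topological generators
 $E^\pm_k,H_k$ $(k\in\ZZ)$ and relations
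\begin{equation}\tag{T0}\label{T0}
 [H_k,H_l]=0,
\end{equation}
\begin{equation}\tag{T1,2}\label{T1}
 E^\pm(z)E^\pm(w)\prod_{i=1}^3(z-q_i^{\pm1}w)+E^\pm(w)E^\pm(z)\prod_{i=1}^3(w-q_i^{\pm1}z)=0,
\end{equation}
\begin{equation}\tag{T3}\label{T3}
 [E^+_k,E^-_l]=\frac{\Psi^+_{k+l}-\Psi^-_{k+l}}{1-q_3},
\end{equation}
\begin{equation}\tag{T4,5}\label{T4}
 [H_0,E^\pm_k]=0,\qquad [H_m,E^\pm_k]=\mp\frac{\beta_m}{m(1-q_3)}E^\pm_{k+m}\quad (m\ne0),
\end{equation}
\begin{equation}\tag{T6}\label{T6}
 \Sym_{\Sy_3}[E^\pm_{k_1},[E^\pm_{k_2+1},E^\pm_{k_3-1}]]=0.
\end{equation}
 Here $\Sym_{\Sy_3}$ is the sum over permutations of $k_1,k_2,k_3$, while
 $E^\pm(z):=\sum_kE^\pm_kz^{-k}$ and
  $$\Psi^\pm(z)=\sum_{n\in\ZZ}\Psi^\pm_nz^{-n}:=
    \exp\Big(\mp\frac{h_3}{2}H_0\pm(1-q_3)\sum_{m>0}H_{\pm m}z^{\mp m}\Big).$$
 The division in~\eqref{T3} is performed in the $(h_2,h_3)$-adic completion of the polynomial
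 ring $K[H_m\,|\,m\in\ZZ]$.

\subsection{Affine Yangian of $\gl_1$}
$\ $

 For two sequences $(A_i)_{i\geq0}$ and $(B_j)_{j\geq0}$ in an algebra, we abbreviate
\begin{multline*}
 C_{i,j}(A,B):=[A_{i+3},B_j]-3[A_{i+2},B_{j+1}]+3[A_{i+1},B_{j+2}]-[A_i,B_{j+3}]\\
   +\sigma_2([A_{i+1},B_j]-[A_i,B_{j+1}]).
\end{multline*}
 Let $Y$ be the $\CC[h_2,h_3]$-algebra with generators $X^\pm_j,\psi_j$ $(j\geq0)$ and relations
\begin{equation}\tag{Y0}\label{Y0}
 [\psi_i,\psi_j]=0,
\end{equation}
\begin{equation}\tag{Y1,2}\label{Y1}
 C_{i,j}(X^\pm,X^\pm)=\pm\sigma_3(X^\pm_iX^\pm_j+X^\pm_jX^\pm_i),
\end{equation}
\begin{equation}\tag{Y3}\label{Y3}
 [X^+_i,X^-_j]=\psi_{i+j},
\end{equation}
\begin{equation}\tag{Y4,5}\label{Y4}
 C_{i,j}(\psi,X^\pm)=\pm\sigma_3(\psi_iX^\pm_j+X^\pm_j\psi_i),
\end{equation}
\begin{equation}\tag{Y4$'$,5$'$}\label{Y4'}
 [\psi_0,X^\pm_j]=[\psi_1,X^\pm_j]=0,\qquad [\psi_2,X^\pm_j]=\mp2h_1h_2X^\pm_j,
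\end{equation}
\begin{equation}\tag{Y6}\label{Y6}
 \Sym_{\Sy_3}[X^\pm_{j_1},[X^\pm_{j_2},X^\pm_{j_3+1}]]=0.
\end{equation}
 It is graded by $\deg X^\pm_j=\deg\psi_j=j$ and $\deg h_i=1$.
 Let $\hY:=\prod_{n\geq0}Y_n$ be its completion.

\begin{rem}
 In~\cite[Sections 5.4, 5.5, 6.1]{T}, the algebras $U$ and $\hY$ are denoted by
 $\ddot{U}'_{h_1,h_2,h_3}(\gl_1)$ and $\widehat{\ddot{Y}}{}'_{h_1,h_2,h_3}(\gl_1)$.
 Our superscripts $+$ and $-$ stand for the generators called $e$ and $f$ there.
 The toroidal algebra appears in~\cite{M,S}, and the Yangian originates in~\cite{MO,SV};
 see~\cite[Section 1]{T} for a fuller history.
\end{rem}

\subsection{Symbols}
$\ $

 Let $\Lambda$ be the graded polynomial ring $\CC[h_2,h_3,\psi_0,\psi_1,\ldots]$ in independent
 variables, and let $\hL$ be its completion. This is a domain, and~\eqref{Y0} gives a homomorphism
 $\hL\to\hY$, which we omit from the notation. Every division by $1-q_3$ below takes place before
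 this homomorphism is applied.

 For $F=\sum F_{j_1,\ldots,j_n}x_1^{j_1}\cdots x_n^{j_n}\in\hL[[x_1,\ldots,x_n]]$ and signs
 $\epsilon_1,\ldots,\epsilon_n$, we set
  $$\la F\ra^{\epsilon_1\ldots\epsilon_n}:=
    \sum F_{j_1,\ldots,j_n}X^{\epsilon_1}_{j_1}\cdots X^{\epsilon_n}_{j_n}\in\hY.$$
 The sum converges because $\deg X^\pm_j=j$. If all signs are equal, we just write $\la F\ra^\pm$.

\begin{lem}\label{symbols}
 Let $S\in\hL[[x_1,\ldots,x_n]]$.

\noindent
 (a) If $S$ is symmetric in $x_r,x_{r+1}$, then $\la S\cdot P_\pm(x_r-x_{r+1})\ra^\pm=0$.

\noindent
 (b) If $n=3$ and $S$ is symmetric in all variables, then $\la S\cdot(x_1-2x_2+x_3)\ra^\pm=0$.
\end{lem}

\begin{proof}
 By $\hL$-linearity and continuity, we may take $S$ to be a symmetrized monomial.
 For $n=2$ and $S=x_1^ix_2^j+x_1^jx_2^i$, part (a) is~\eqref{Y1}. For larger $n$, multiply this
 relation by generators on both sides. Part (b) is~\eqref{Y6}, expanded by means of
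\begin{equation}\label{double}
 [A,[B,C]]=ABC-ACB-BCA+CBA.
\end{equation}
 Indeed, after symmetrization the four products have symbols $Sx_3$, $Sx_2$, $Sx_2$, $Sx_1$.
\end{proof}


\section{Homomorphism $\Upsilon$}

\subsection{Main theorem}
$\ $

 We use the following series, the first four items being those of~\cite[Section 6.1]{T}:

\noindent
 $\bullet$
 $\psi(z):=1-h_3\sum_{j\geq0}\psi_jz^{-j-1}$ and $k(z)=\sum_{j\geq0}k_jz^{-j-1}:=\log\psi(z)$.
 The coefficient $k_j$ lies in $h_3\Lambda$ and has degree $j+1$.

\noindent
 $\bullet$
 $B(w):=\sum_{j\geq0}k_jw^j/j!$, the inverse Borel transform of $k(z)$.
 We have $B(m)\in h_3\hL$ for $m\in\ZZ$, and $B(0)=-h_3\psi_0$.

\noindent
 $\bullet$
 $G(v):=\log\frac{v}{2\sinh(v/2)}\in\QQ[[v]]$, which is even.

\noindent
 $\bullet$
 $\gamma(v):=-B(-\partial_v)G'(v)$ and
 $g(v):=\big(\frac{h_3}{q_3-1}\big)^{1/2}e^{\gamma(v)/2}$, both in $\hL[[v]]$.

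\noindent
 $\bullet$
 $\rho(u):=\exp\big(\frac12\sum_{i=1}^3(G(u-h_i)-G(u+h_i))\big)\in K[[u]]$.

\begin{thm}[{\cite[Theorem 6.2]{T}}]\label{main}
 There is a continuous $K$-algebra homomorphism $\Upsilon:U\to\hY$ which sends
 $H_0$, $H_m$ $(m\ne0)$ and $E^\pm_k$ to
  $$\bH_0:=\psi_0,\qquad \bH_m:=\frac{B(m)}{1-q_3},\qquad \bE^\pm_k:=\la e^{kx}g(x)\ra^\pm.$$
\end{thm}

 In terms of the shifts $\sigma^\pm:X^\pm_j\mapsto X^\pm_{j+1}$ used in~\cite{GTL,T}, the last
 element is $e^{k\sigma^\pm}g(\sigma^\pm)X^\pm_0$. We prove the theorem in Section~\ref{proof}.

 We record two properties of $\rho$. First, each of the substitutions $u\mapsto-u$ and
 $(h_1,h_2,h_3)\mapsto(-h_1,-h_2,-h_3)$ turns $\rho$ into $\rho^{-1}$.
 Second, $2\sinh(v/2)=ve^{-G(v)}$ gives
\begin{equation}\label{rho}
 \rho(u)^{\pm1}\prod_{i=1}^32\sinh\frac{u\mp h_i}{2}=
 P_\pm(u)\cdot\exp\Big(-\frac12\sum_{i=1}^3\big(G(u-h_i)+G(u+h_i)\big)\Big),
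\end{equation}
 and \emph{the last factor is even in $u$}.

\subsection{Product formula}
$\ $

 To multiply the elements $\bE^\pm_k$, we move their coefficients to the left.

\begin{lem}\label{straight}
 There are continuous $K$-algebra homomorphisms $\lambda^\pm:\hL\to\hL[[x]]$ such that
\begin{equation}\label{lambda}
 \lambda^\pm(\psi(z))=\frac{P_\pm(z-x)}{P_\mp(z-x)}\,\psi(z)
\end{equation}
 and $X^\pm_j\xi=\la x^j\lambda^\pm(\xi)\ra^\pm$ for all $\xi\in\hL$ and $j\geq0$.
\end{lem}

\begin{proof}
 Put $\phi:=\sum_i\psi_iz^{-i-1}$. Since $P_\mp(z-x)$ is a monic cubic in $z$, the equation
\begin{equation}\label{recursion}
 \big((z-x)^3+\sigma_2(z-x)\big)(\phi-\phi')=\pm\sigma_3(\phi+\phi')\mp2h_1h_2
\end{equation}
 has a unique solution $\phi'=\sum_{i\geq0}\psi'_iz^{-i-1}$. Its coefficient $\psi'_i\in\Lambda[x]$
 is homogeneous of degree $i$, where $\deg x=1$. Define $\lambda^\pm$ by $\psi_i\mapsto\psi'_i$.
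 Multiplying~\eqref{recursion} by $h_3$, we get~\eqref{lambda}.

 Now multiply~\eqref{recursion} by $x^j$ and apply $\la\ \ra^\pm$. The coefficients of $z^2,z,1$
 give~\eqref{Y4'} and those of negative powers of $z$ give~\eqref{Y4}, with each product
 $X^\pm_s\psi_r$ replaced by $\la x^s\psi'_r\ra^\pm$. These relations determine the products
 $X^\pm_s\psi_r$ recursively in $r$, so $X^\pm_s\psi_r=\la x^s\psi'_r\ra^\pm$.
 Finally, the elements $\xi$ for which the required formula holds for all $j$ form a closed
 $K$-subalgebra of $\hL$. It contains every $\psi_r$, and hence equals $\hL$.
\end{proof}

\begin{cor}\label{product}
 We have
\begin{equation}\label{lambdaB}
 \lambda^\pm(B(w))=B(w)\mp\frac1w\sum_{i=1}^3\big(e^{(x+h_i)w}-e^{(x-h_i)w}\big),
\end{equation}
\begin{equation}\label{prod}
 \bE^{\epsilon_1}_{l_1}\cdots\bE^{\epsilon_n}_{l_n}=
 \Big\la\prod_{r=1}^ne^{l_rx_r}g(x_r)\prod_{r<s}\rho(x_r-x_s)^{\epsilon_r}\Big\ra^{\epsilon_1\ldots\epsilon_n}.
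\end{equation}
\end{cor}

\begin{proof}
 Take the logarithm of~\eqref{lambda}. As the inverse Borel transform of $\log(1-s/z)$ is
 $(1-e^{sw})/w$, we obtain~\eqref{lambdaB}. Next, $\gamma$ is the result of applying $wB(w)$,
 with $w=-\partial_v$, to $G$. Hence~\eqref{lambdaB} and Taylor's formula give
  $$\lambda^\pm(\gamma(v))=\gamma(v)\mp\sum_{i=1}^3\big(G(v-x-h_i)-G(v-x+h_i)\big)
    =\gamma(v)\pm2\log\rho(x-v).$$
 Thus $\lambda^\pm(g(v))=g(v)\rho(x-v)^{\pm1}$, and~\eqref{prod} follows from
 Lemma~\ref{straight} by induction on $n$.
\end{proof}

\subsection{Residue formula}
$\ $

 Substituting $\bH_m\in\hL$ for $H_m$ in $\Psi^\pm(Z)$, we get the series
  $$\bPsi^\pm(Z)=\sum_n\bPsi^\pm_nZ^{-n}=
    \exp\Big(\pm\frac{B(0)}{2}\pm\sum_{m>0}B(\pm m)Z^{\mp m}\Big).$$

\begin{lem}\label{residue}
 Let $n\in\ZZ$ and write $e^{nx}g(x)^2=\sum_jc_jx^j$. Then
  $$(1-q_3)\sum_{j\geq0}c_j\psi_j=\bPsi^+_n-\bPsi^-_n\quad\text{in }\hL.$$
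\end{lem}

\begin{proof}
 It suffices to work in $R:=\hL/\hL_{\geq N}$ for an arbitrary $N$. In this ring all $k_j$ are
 nilpotent and almost all vanish. By the definitions of $g$ and $\psi(z)$, the left-hand side equals
 $\Res_{z=0}e^{nz}e^{\gamma(z)}\psi(z)\,dz$. Consider
  $$L(Z):=B(-Z\partial_Z)\,\frac{Z+1}{2(Z-1)}.$$
 This is a polynomial in $(Z-1)^{-1}$ with nilpotent coefficients, so $e^{L(Z)}\in R[(Z-1)^{-1}]$.
 The expansions of $\frac{Z+1}{2(Z-1)}$ at $\infty$, at $0$, and at $1$ (where we put $Z=e^z$) are
  $$\frac12+\sum_{m>0}Z^{-m},\qquad -\frac12-\sum_{m>0}Z^m,\qquad \frac1z-G'(z).$$
 Since $B(-\partial_z)z^{-1}=k(z)$, the corresponding expansions of $e^{L(Z)}$ are
  $$\bPsi^+(Z),\qquad \bPsi^-(Z),\qquad \psi(z)e^{\gamma(z)}.$$
 The lemma now says that the residues of $Z^{n-1}e^{L(Z)}dZ$ at $\infty,0,1$ add up to zero.
 They do, because this rational form has no other poles.
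\end{proof}

\begin{rem}
 Lemmas~\ref{symbols} and~\ref{straight} are the $\gl_1$ versions of the shift and straightening
 operators of~\cite[Section 2]{GTL}. The proof of Lemma~\ref{residue} is a formal analogue of the
 contour integration used for numerical parameters in~\cite{GTL2}. That such computations take
 care of all relations except~\eqref{T6} is pointed out in~\cite{T} and shown in~\cite{BT}.
\end{rem}


\section{Comparison of the Serre relations}

\subsection{Key proposition}
$\ $

 Everything in this section takes place in the commutative ring $A:=K[[x_1,x_2,x_3]]$, which is
 a unique factorization domain. We write $P:=P_+$ and use the following notation:

\noindent
 $\bullet$
 $A^{12}$, $A^{23}$ and $A^\sym$ are the subrings of series symmetric in $x_1,x_2$,
 in $x_2,x_3$, and in all three variables, respectively.

\noindent
 $\bullet$
 $a:=x_1-x_2$, $b:=x_2-x_3$, $c:=x_3-x_1$. Their sum is zero, and $\Sy_3$ permutes them
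 up to a common sign.

\noindent
 $\bullet$
 $Q_F:=F(a)A^{12}+F(b)A^{23}$ for $F\in K[[u]]$. This is an $A^\sym$-submodule of $A$.

\noindent
 $\bullet$
 $\Omega:=\prod_{r<s}\rho(x_r-x_s)$ and $\Theta:=\sinh a-\sinh b$.

\medskip
 By Lemma~\ref{symbols}, the elements of $Q_P$ are symbols of consequences of the quadratic relations
 of $Y$, and those of $(a-b)A^\sym$ are symbols of its Serre relations.
 We will see in Section~\ref{proof} that $\Omega\Theta$ corresponds to~\eqref{T6}.

\begin{prop}\label{key}
 We have $\Omega\Theta\in Q_P+(a-b)A^\sym$.
\end{prop}

 To prove this, we introduce
  $$W:=\sigma_2-(ab+bc+ca)=(a^2+ab+b^2)-(h_2^2+h_2h_3+h_3^2)\in A^\sym$$
 and, with $\tau(u):=\tanh(u/2)$, a trigonometric version of $P$:
  $$T(u):=\frac{\prod_{i=1}^3(\tau(u)-\tau(h_i))}{1-\tau(u)^2}
        =\frac{1}{\cosh(u/2)}\prod_{i=1}^3\frac{\sinh((u-h_i)/2)}{\cosh(h_i/2)}.$$

\begin{lem}\label{cancel}
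 If $F\in A$ and $WF\in Q_P$, then $F\in Q_P+(a-b)A^\sym$.
\end{lem}

\begin{lem}\label{trig}
 We have $W\Theta\in Q_T$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{key}]
 By~\eqref{rho}, $\rho(u)T(u)$ is the product of $P(u)$ and an even series.
 Moreover, $\Omega/\rho(a)\in A^{12}$ and $\Omega/\rho(b)\in A^{23}$. Therefore $\Omega Q_T\subset Q_P$.
 Lemma~\ref{trig} gives $W\Omega\Theta\in Q_P$, and Lemma~\ref{cancel} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{cancel}}
$\ $

 Since $P(u)=u^3+\sigma_2u-\sigma_3$, we have
\begin{equation}\label{difference}
 P(a)-P(b)=(a-b)W.
\end{equation}
 Write $WF=P(a)M-P(b)N$ with $M\in A^{12}$ and $N\in A^{23}$. By~\eqref{difference}, $W$ divides
 $P(a)(M-N)$. Now $W$ is a quadratic form of rank four, hence a prime element of $A$, while $P(a)$
 is a product of linear forms. So $M\equiv N \pmod W$.

 The common class of $M$ and $N$ in $A/WA$ is thus fixed by both transpositions $(12)$ and $(23)$,
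 and hence by $\Sy_3$. It is therefore represented by $S:=\frac16\sum_{\pi\in\Sy_3}\pi(M)\in A^\sym$.
 Write $M=S+WM'$ and $N=S+WN'$. As $S$ and $W$ are symmetric, $M'\in A^{12}$ and $N'\in A^{23}$.
 Using~\eqref{difference} again and cancelling $W$, we find
 $F=(a-b)S+P(a)M'-P(b)N'$. \qed

\subsection{Proof of Lemma~\ref{trig}}
$\ $

 We find two symmetric series $V,D$ which multiply $\Theta$ into $Q_T$, and then express $W$ through them.

 Let $u_1,u_2,u_3$ be elements of the maximal ideal of $A$ with sum zero, and let
 $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the elementary symmetric functions of
 $\tau(u_1),\tau(u_2),\tau(u_3)$. The addition formula
 $\tau(u_1+u_2+u_3)=(\varepsilon_1+\varepsilon_3)/(1+\varepsilon_2)$ shows that
 $\varepsilon_1=-\varepsilon_3$. Hence
\begin{equation}\label{cubic}
 \prod_{i=1}^3(y-\tau(u_i))=y^3+\varepsilon_2y-\varepsilon_3(1-y^2).
\end{equation}
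 Denote the pair $(\varepsilon_2,\varepsilon_3)$ by $(p_0,d_0)$ for the triple $(h_1,h_2,h_3)$,
 and by $(p,d)$ for the triple $(a,b,c)$. For $(-a,-b,-c)$ it equals $(p,-d)$.
 In particular, $p$ and $d^2$ lie in $A^\sym$. We set
  $$V:=(p_0-p)/2\in A^\sym\setminus\{0\},\qquad D:=d_0^2-d^2\in A^\sym.$$

\noindent
 $\circ$ \emph{Step 1: $V\Theta\in Q_T$.}

 Subtract~\eqref{cubic} for the triple $\pm(a,b,c)$ from~\eqref{cubic} for $(h_1,h_2,h_3)$, divide
 by $1-y^2$, and put $y=\tau(\pm u)$ with $u\in\{a,b,c\}$. Since $2\tau(u)/(1-\tau(u)^2)=\sinh u$, we get
\begin{equation}\label{values}
 T(\pm u)=\pm V\sinh u\pm d-d_0\quad\text{for }u\in\{a,b,c\}.
\end{equation}
 In particular, $V\Theta=T(a)-T(b)\in Q_T$.

\noindent
 $\circ$ \emph{Step 2: $D\Theta\in Q_T$.}

 As $-c=x_1-x_3$, we have $T(b)T(-c)\in A^{12}$ and $T(a)T(-c)\in A^{23}$. By~\eqref{values},
 both products are congruent to $D$ modulo $V$. So
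  $$T(b)T(-c)=D+VM,\qquad T(a)T(-c)=D+VN$$
 with $M\in A^{12}$ and $N\in A^{23}$. It follows that $T(a)(D+VM)=T(b)(D+VN)$.
 Substituting $T(a)-T(b)=V\Theta$ and cancelling $V$, we get $D\Theta=T(b)N-T(a)M\in Q_T$.

\noindent
 $\circ$ \emph{Step 3: $W\in VA^\sym+DA^\sym$.}

 Let $\eta\in\QQ[[y]]$ be the compositional inverse of $\tau$; it is odd. The series
 $\sum_{i<j}\eta(y_i)\eta(y_j)\in\QQ[[y_1,y_2,y_3]]$ is symmetric and has only terms of even degree.
 Written in the elementary symmetric functions of $y_1,y_2,y_3$, it therefore involves only monomials
 $\varepsilon_1^i\varepsilon_2^j\varepsilon_3^l$ with $i+l$ even. Putting
 $\varepsilon_1=-\varepsilon_3$, we obtain a series $\Phi\in\QQ[[s,t]]$ such that
 $u_1u_2+u_1u_3+u_2u_3=\Phi(\varepsilon_2,\varepsilon_3^2)$ for every triple as above. Thus
  $$W=\Phi(p_0,d_0^2)-\Phi(p,d^2).$$
 The difference $\Phi(s,t)-\Phi(s',t')$ lies in the ideal $(s-s',t-t')$ of $\QQ[[s,t,s',t']]$,
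 and $p_0,d_0^2,p,d^2$ are symmetric series without constant term. This proves Step 3.

 Since $Q_T$ is an $A^\sym$-module, the three steps give $W\Theta\in Q_T$. \qed

\begin{rem}
 It is known that the Serre relation of the affine Yangian nearly follows from the quadratic one;
 see~\cite[Section 2.1]{GLP}. Identity~\eqref{difference} expresses this observation.
 Over the field of rational functions in the parameters, cubic relations of this kind generate
 the kernel of the map from the quadratic algebra to the shuffle algebra~\cite{NSS}.
 We do not use that result, and Lemmas~\ref{cancel} and~\ref{trig} hold without inverting any parameter.
\end{rem}


\section{Proof of Theorem~\ref{main}}\label{proof}

 The algebra $\hY$ is complete and $(h_2,h_3)^N\hY\subset\hY_{\geq N}$. So it suffices to check
 that $\bH_m$ and $\bE^\pm_k$ satisfy the defining relations of $U$.

\medskip
\noindent
 $\bullet$ \emph{Relation}~\eqref{T0}.
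 It holds because $\hL$ is commutative.

\medskip
\noindent
 $\bullet$ \emph{Relations}~\eqref{T4}.
 The element $\bH_0=\psi_0$ is central. For $m\ne0$, Lemma~\ref{straight} gives
 $[\bH_m,\bE^\pm_k]=\la e^{kx}g(x)(\bH_m-\lambda^\pm(\bH_m))\ra^\pm$.
 Putting $w=m$ in~\eqref{lambdaB} and dividing by $1-q_3$ in $\hL[[x]]$, we get, as required,
  $$\bH_m-\lambda^\pm(\bH_m)=\mp\frac{\beta_m}{m(1-q_3)}\,e^{mx}.$$

\noindent
 $\bullet$ \emph{Relation}~\eqref{T3}.
 Let $F(x_1,x_2)=\sum F_{i,j}x_1^ix_2^j:=e^{kx_1+lx_2}g(x_1)g(x_2)\rho(x_1-x_2)$.
 By~\eqref{prod} and $\rho(u)^{-1}=\rho(-u)$, we have
 $\bE^+_k\bE^-_l=\la F(x_1,x_2)\ra^{+-}$ and $\bE^-_l\bE^+_k=\la F(x_2,x_1)\ra^{-+}$.
 Hence~\eqref{Y3} yields
  $$[\bE^+_k,\bE^-_l]=\sum_{i,j}F_{i,j}[X^+_i,X^-_j]=\sum_{i,j}F_{i,j}\psi_{i+j}.$$
 As $\rho(0)=1$, we have $F(x,x)=e^{(k+l)x}g(x)^2$. It remains to apply Lemma~\ref{residue} with $n=k+l$.

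\medskip
\noindent
 $\bullet$ \emph{Relations}~\eqref{T1}.
 By~\eqref{prod}, the coefficient of $z^{-k}w^{-l}$ on the left-hand side becomes
  $$\Big\la(e^{kx_1+lx_2}+e^{lx_1+kx_2})\,g(x_1)g(x_2)\cdot
    \rho(x_1-x_2)^{\pm1}\prod_{i=1}^3(e^{x_1}-q_i^{\pm1}e^{x_2})\Big\ra^\pm.$$
 The last product equals $e^{3(x_1+x_2)/2}\prod_i2\sinh\frac{x_1-x_2\mp h_i}{2}$.
 By~\eqref{rho}, the whole symbol is $P_\pm(x_1-x_2)$ times a symmetric series.
 So this element vanishes by Lemma~\ref{symbols}(a).

\medskip
\noindent
 $\bullet$ \emph{Relations}~\eqref{T6}.
 By~\eqref{double} and~\eqref{prod}, the left-hand side becomes
  $$\big\la S\,\Omega^{\pm1}(e^b-e^{-b}-e^a+e^{-a})\big\ra^\pm=-2\,\la S\,\Omega^{\pm1}\Theta\ra^\pm,$$
 where $S:=g(x_1)g(x_2)g(x_3)\,\Sym_{\Sy_3}e^{k_1x_1+k_2x_2+k_3x_3}$ is symmetric.
 Proposition~\ref{key} and its image under the automorphism $h_i\mapsto-h_i$ of $A$ say that
  $$\Omega^{\pm1}\Theta\in P_\pm(x_1-x_2)A^{12}+P_\pm(x_2-x_3)A^{23}+(x_1-2x_2+x_3)A^\sym.$$
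 Therefore $\la S\,\Omega^{\pm1}\Theta\ra^\pm=0$ by Lemma~\ref{symbols}.
 Theorem~\ref{main} is proved. \qed


\end{document}
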